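\documentclass[letterpaper]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Sharp Bounds and Asymptotics for Volumes of Strata]{Sharp Bounds and Exponentially Precise Asymptotics for Volumes of Strata of Abelian Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u(m)=\frac14\nu_1(\mathcal H_1(m))\prod_i(m_i+1)$ be the normalized Masur-Veech volume of a stratum of Abelian differentials of genus $g$ with $n$ zeros. Aggarwal proved that $|u(m)-1|\le 2^{2^{200}}/g$. We show that $u(m)$ lies between the two numbers $1-\frac{\pi^2}{6(N\pm2)}$, where $N=2g-2+n$, for every stratum in every genus $g\ge2$. We also determine the optimal constant in Aggarwal's inequality, which is $1.0177\ldots$ and is attained by $\mathcal H(6)$.

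We then give an explicit large genus expansion of $u(m)$ to all orders, with no condition on the orders of the zeros, and control it beyond all orders. When the expansion is stopped after $g$ terms and the last of these is halved, the remainder is $-4^{-g}\big(1+\mathcal O(g^{-1/2})\big)$, uniformly over all strata. The same method applies to the spin components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Strata of Abelian Differentials}

Let $g\ge2$, and let $m=(m_1,\ldots,m_n)$ be a partition of $2g-2$. The \emph{stratum} $\mathcal H(m)$ parametrizes Riemann surfaces of genus $g$ equipped with a holomorphic one-form whose labeled zeros have orders $m_1,\ldots,m_n$. The relative periods of the form are local coordinates on $\mathcal H(m)$. Lebesgue measure in these coordinates induces a measure $\nu_1$ on the locus $\mathcal H_1(m)$ of forms of area one, and this measure is finite by theorems of Masur \cite{Masur} and Veech \cite{Veech}. Its total mass is the \emph{Masur-Veech volume} of the stratum. We normalize it as in \cite{Agg,EMZ,EZ} and write
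\begin{equation}\label{defu}
u(m)=\frac14\,\nu_1\big(\mathcal H_1(m)\big)\prod_{i=1}^n(m_i+1);\qquad N=N(m)=\sum_{i=1}^n(m_i+1)=2g-2+n .
\end{equation}

In formulas we also allow entries $m_i=0$, which stand for marked points. Then $u(m,0)=u(m)$, and in genus one $u(0)=\frac{\pi^2}{12}$. A \emph{partition} always has positive entries.

\subsection{Earlier Work on the Volumes}

Eskin-Okounkov \cite{EO} found an algorithm that evaluates all of these volumes. From its output for $g\le10$, Eskin-Zorich \cite{EZ} conjectured that $u(m)$ tends to $1$ uniformly as $g$ tends to $\infty$. Chen-M\"oller-Zagier \cite{CMZ} proved this for the principal stratum $m=1^{2g-2}$, and Sauvaget \cite{SauMin} for the minimal stratum $m=(2g-2)$. The general case is due to Aggarwal \cite{Agg}, who showed that
\begin{equation}\label{aggarwal}
\big|u(m)-1\big|\le\frac{2^{2^{200}}}{g}.
\end{equation}

This estimate has since been refined in two ways. Chen-M\"oller-Sauvaget-Zagier \cite{CMSZ} found a recursion for the volumes and deduced that $u(m)=1-\frac{\pi^2}{6N}+\mathcal O(g^{-2})$ for all partitions $m$, with an unspecified constant. They also showed that the ratio of the odd and even spin volumes is $1+\mathcal O(g^{-1})$. Sauvaget \cite{SauExp} then obtained an expansion to all orders, whose coefficients are computed recursively. His remainder estimate at order $r$ is stated for strata with $m_i+1\ge r$ for every $i$, and its constant depends on $r$ in an unspecified way. We refer to \cite{CM} for a recent survey.

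\begin{rem}\label{observations}
Section 2 of \cite{EZ} records three further features of the data for $2\le g\le10$. First, $u(m)<1$. Second, in each genus $u$ is smallest on the minimal stratum and largest on the principal one. Third, both extreme values increase with $g$. The second statement follows in all genera directly from the recursion of \cite{CMSZ}; see \eqref{extremes}. The other two are contained in Corollary \ref{optimal} below.
\end{rem}

\subsection{Results}

Our first result is an inequality with no error term.

\begin{thm}\label{explicit}
For every $g\ge2$ and every partition $m$ of $2g-2$,
\begin{equation}\label{twosided}
1-\frac{\pi^2}{6(N-2)}<u(m)<1-\frac{\pi^2}{6(N+2)}.
\end{equation}
\end{thm}

Neither $2$ can be replaced by $1$, as the strata $m=1^8$ and $m=(1,1)$ show. The proof also gives the best possible form of \eqref{aggarwal}.

\begin{cor}\label{optimal}
Let $C_*=4-\frac{87983}{279936000}\pi^8=1.0177\ldots$. For every $g\ge2$ and every partition $m$ of $2g-2$,
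\begin{equation}\label{optimalineq}
1-\frac{C_*}{g}\le u(m)<1-\frac{\pi^2}{24g}.
\end{equation}
Equality holds on the left for $m=(6)$, and $\frac{\pi^2}{24}$ cannot be replaced by a larger number. Moreover, $u(2g-2)$ and $u(1^{2g-2})$ are strictly increasing in $g\ge2$.
\end{cor}

We next describe the large genus expansion. Write $(x)_k=x(x-1)\cdots(x-k+1)$. For a possibly empty tuple $\lambda$, let $|\lambda|$ be its sum, $\ell(\lambda)$ its length, and $M_i(\lambda)$ the number of its entries equal to $i$.

\begin{definition}\label{defT}
For odd $r\ge1$, set
\begin{equation}\label{defb}
b_r(\lambda)=2\big(r-|\lambda|\big)\big(r-1+\ell(\lambda)\big)!\;u\big(\lambda,r-1-|\lambda|\big)\quad\text{if }|\lambda|<r,
\end{equation}
and set $b_r(\lambda)=0$ if $|\lambda|\ge r$. Define constants $\kappa_{r,\lambda}$, indexed by integers $r\ge0$ and partitions $\lambda$, by
\[
\sum_{r,\lambda}\kappa_{r,\lambda}\,t^r\xi_\lambda=\exp\Bigg(-\sum_{r\text{ odd}}\sum_\lambda\frac{b_r(\lambda)}{\prod_iM_i(\lambda)!}\,t^r\xi_\lambda\Bigg),
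\]
where $t,\xi_1,\xi_2,\ldots$ are variables and $\xi_\lambda=\prod_i\xi_{\lambda_i}$. For a partition $m$ of $2g-2$ and $0\le r<g$, let
\[
T_r(m)=\sum_{|\lambda|\le r}\kappa_{r,\lambda}\,\frac{\prod_i\big(M_i(m)\big)_{M_i(\lambda)}}{(N-1)_{r+\ell(\lambda)}};\qquad\mathcal T(m)=\sum_{r=0}^{g-2}T_r(m)+\frac12T_{g-1}(m).
\]
\end{definition}

The constant $\kappa_{r,\lambda}$ does not depend on $m$ and involves only volumes in genus at most $\frac{r+1}2$. For instance, $T_0=1$ and, with $M_i=M_i(m)$,
\begin{gather*}
T_1=-\frac{\pi^2}{6(N-1)};\qquad T_2=\frac{\pi^4}{72(N-1)_2};\\
T_3=-\Big(\frac{\pi^6}{1296}+\frac{3\pi^4}{40}\Big)\frac1{(N-1)_3}-\frac{\pi^4(64M_1+27M_2)}{360(N-1)_4}-\frac{8\pi^4M_1(M_1-1)}{45(N-1)_5}.
\end{gather*}

\begin{thm}\label{expansion}
There is an absolute constant $C$ such that the following holds for every $g\ge2$ and every partition $m$ of $2g-2$. We have $|T_r(m)|\le C\binom{2g}r^{-1}$ for $0\le r<g$, and
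\begin{equation}\label{beyond}
\Big|u(m)-\mathcal T(m)+4^{-g}\Big|\le\frac{C}{4^g\sqrt g}.
\end{equation}
Furthermore, for every $1\le R\le g$,
\begin{equation}\label{gevrey}
\Bigg|u(m)-\sum_{r=0}^{R-1}T_r(m)\Bigg|\le\frac{C\,R!}{g^R}.
\end{equation}
\end{thm}

Estimate \eqref{gevrey} removes the condition on the zeros in \cite{SauExp} and makes the dependence on the order explicit.\footnote{The second order term displayed in the arXiv version of \cite{SauExp} differs from ours. For the minimal stratum, $T_2$ can be checked directly against \eqref{extremerec}.} It also shows that small zeros do affect the expansion, starting at order $g^{-3}$. Estimate \eqref{beyond} identifies the first exponentially small correction, which is the same for all strata. The bound on $T_r$ is sharp (Remark \ref{sharp}). We have not tried to evaluate $C$.

If all $m_i$ are even, then $u(m)=u^{\mathrm{even}}(m)+u^{\mathrm{odd}}(m)$ according to the parity of the spin structure, where a hyperelliptic component is counted with its parity. Set $u^\Delta(m)=2^g\big(u^{\mathrm{even}}(m)-u^{\mathrm{odd}}(m)\big)$. Define $\mathcal T^\Delta(m)$ as in Definition \ref{defT}, using $u^\Delta$ in \eqref{defb} and only partitions $\lambda$ with even parts.

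\begin{thm}\label{spin}
Uniformly over $g\ge2$ and partitions $m$ of $2g-2$ with even parts,
\[
u^{\mathrm{odd}}(m)-u^{\mathrm{even}}(m)=2^{-g}\,\mathcal T^\Delta(m)+8^{-g}\big(1+\mathcal O(g^{-1/2})\big).
\]
\end{thm}

Hyperelliptic components have volume $\mathcal O\big(\pi^{2g}/(2g)!\big)$; see \cite[Section 2]{EZ}. By the classification in \cite{KZ}, Theorems \ref{expansion} and \ref{spin} therefore give the normalized volume of every other connected component up to an error $\mathcal O(g^{-1/2}4^{-g})$.

\subsection{Outline}

We regard $u(m)$ as the value of a polynomial $u(m;y_1,y_2,\ldots)$ at $y_h=(1-2^{1-2h})\zeta(2h)$. This polynomial is homogeneous of weight $g$ when $y_h$ has weight $h$. Our main tool is an exact formula for its partial derivatives (Proposition \ref{derivative}). A monomial contains at most one variable $y_h$ with $h>\frac g2$, so that formula evaluates the sum of all monomials containing one. This sum gives the terms $T_r$. The formula also determines the sign of every coefficient, which reduces the estimation of the other monomials to the minimal stratum.

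The principle that such sums are governed by terms with one large part was used for these volumes in \cite{Agg,SauExp}. For general factorially divergent series it is developed in \cite{Bender,Borinsky}. Halving the smallest term of an asymptotic series is a classical device; see \cite{Dingle}.

Section \ref{Prelim} collects notation and elementary estimates. Section \ref{Evaluate} constructs the polynomials, Section \ref{Estimating} bounds them, and Section \ref{ProofExp} proves Theorems \ref{expansion} and \ref{spin}. Section \ref{ProofExplicit}, which does not use Sections \ref{Estimating} and \ref{ProofExp}, proves Theorem \ref{explicit} and Corollary \ref{optimal}.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}

Let $\mathcal C_k(j)$ be the set of $j$-tuples of positive integers with sum $k$. For a tuple $m$ and a set of indices $I$, let $m_I=(m_i)_{i\in I}$. A sum over $I_0\sqcup\cdots\sqcup I_j=S$ runs over ordered decompositions of $S$ into possibly empty subsets, and $[n]=\{1,\ldots,n\}$. The \emph{genus} of a nonempty tuple $m$ of nonnegative integers is $\frac{|m|}2+1$, and we set $u(m)=0$ if $|m|$ is odd.

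The letter $C$ denotes absolute constants that may change from line to line, and the constants implied by $\mathcal O$ are absolute. We write $\eta_h=(1-2^{1-2h})\zeta(2h)=\sum_{k\ge1}(-1)^{k-1}k^{-2h}$. Since $\sum_{k\ge3}(3/k)^2<4$,
\begin{equation}\label{zeta}
0<1-\eta_h<4^{-h};\qquad\big|\eta_h-1+4^{-h}\big|\le4\cdot9^{-h};\qquad\big|\zeta(2h)-1-4^{-h}\big|\le4\cdot9^{-h}.
\end{equation}

\subsection{Estimates}

If $r_0,\ldots,r_j$ are positive integers with sum $k$, then
\begin{equation}\label{vandermonde}
\sum_{I_0\sqcup\cdots\sqcup I_j=[n]}\ \prod_{i=0}^j\big(r_i-1+|I_i|\big)!=\frac{(k+n-1)!}{(k-1)!}\prod_{i=0}^j(r_i-1)!.
\end{equation}
Indeed, inserting the element $n+1$ in all possible ways multiplies each summand by $\sum_i(r_i+|I_i|)=k+n$. As in \cite[Section 2.2]{Agg}, the inequality $\binom ki\ge\binom k2$ for $2\le i\le k-2$ gives
\begin{equation}\label{conv2}
\sum_{i=1}^{k-1}i!\,(k-i)!\le4(k-1)!.
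\end{equation}
By induction on $j$, it follows that
\begin{equation}\label{convj}
\sum_{h\in\mathcal C_k(j)}\prod_{i=1}^j(2h_i-1)!\le4^{j-1}(2k-2j+1)!\qquad(1\le j\le k).
\end{equation}

\begin{lem}\label{as}
Let $\Lambda=(g!)^{1/g}$ and $a_s=s!\,\Lambda^{-s}$. Then $\sum_{1\le s\le2g/3}a_s\le C/g$ and $\sum_{s=1}^ga_s\le C$.
\end{lem}

\begin{proof}
We have $\frac ge\le\Lambda\le\frac{g+1}2$ and $s!\le e\sqrt s\,(s/e)^s$. Hence $a_s\le e\sqrt s\,(s/g)^s\le eg^{-1}s^{3/2}(2/3)^{s-1}$ for $1\le s\le\frac{2g}3$, which proves the first bound. For the second, note that $a_g=1$ and that $a_s/a_{s+1}=\Lambda/(s+1)\le\frac34$ for $s>\frac{2g}3$.
\end{proof}

\section{Evaluating the Volumes}\label{Evaluate}

\subsection{Two Known Recursions}

The following two propositions, written in the normalization \eqref{defu}, are the geometric input of this paper.

\begin{prop}\label{known}
For every $g\ge1$,
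\begin{equation}\label{minimalrec}
[t^{2g}]\Bigg(1+\sum_{h\ge1}2(2h-1)!\,u(2h-2)\,t^{2h}\Bigg)^{2g}=2(2g)!\,\eta_g.
\end{equation}
For every tuple $m$ of length $n\ge2$,
\begin{equation}\label{recursion}
2(N-1)!\,u(m)=\sum_{j\ge1}\frac1j\sum_{I_1\sqcup\cdots\sqcup I_j=\{3,\ldots,n\}}\ \sum_{\substack{A\in\mathcal C_{m_1+1}(j)\\B\in\mathcal C_{m_2+1}(j)}}\ \prod_{i=1}^j2\,N\big(m^{(i)}\big)!\;u\big(m^{(i)}\big),
\end{equation}
where $m^{(i)}=(A_i+B_i-2,m_{I_i})$.
\end{prop}

Identity \eqref{minimalrec} is \cite[Theorem 1.6]{SauMin}, which is unconditional by \cite[Theorem 1.1]{CMSZ}. Identity \eqref{recursion} is \cite[Theorem 1.2]{CMSZ}. Each $m^{(i)}$ is shorter than $m$, so the two identities determine $u$. The term $j=1$ of \eqref{recursion} equals $2(N-1)!\,u(m_1+m_2,m_3,\ldots,m_n)$, and the other terms are nonnegative. Therefore, for $m$ of genus $g\ge2$,
\begin{equation}\label{extremes}
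u(2g-2)\le u(m)\le u(1^{2g-2}).
\end{equation}

\begin{prop}\label{knownspin}
On tuples with even entries, $u^{\mathrm{even}}-u^{\mathrm{odd}}$ satisfies \eqref{recursion}, where terms with some $|m^{(i)}|$ odd are omitted. It also satisfies \eqref{minimalrec} with $\eta_g$ replaced by $-2^{-g}\zeta(2g)$.
\end{prop}

The first assertion is the spin refinement of \eqref{recursion} in \cite[Section 6]{CMSZ}, in which the parities of the factors add; the analytic input assumed there is supplied by \cite{CoMZ}. The second is the main theorem of \cite{BPV}; see also \cite[Section 6]{CMSZ}. We use Proposition \ref{knownspin} only for Theorem \ref{spin}.

\subsection{A Constant Term Identity}\label{CT}

We now extend \eqref{minimalrec} to all strata, with indeterminates $y=(y_1,y_2,\ldots)$ in place of the $\eta_h$. The residue arguments below are standard for the dispersionless KP hierarchy \cite{TT,Teo}, and \eqref{hirota} is its Hirota equation. That hierarchy was related to residueless differentials in \cite{BRZ}, and \cite{CMSZ} already lifts \eqref{recursion} to a polynomial ring. We include the proofs because we need to follow the dependence on $y$.

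Let $\mathcal R=\mathbb Q[y][[p_1,p_2,\ldots]]$ and $\mathcal L=\mathbb Q[y]((z^{-1}))[[p_1,p_2,\ldots]]$. Write $\partial_k=\partial/\partial p_k$ and $\Res f\,dz=[z^{-1}]f$. Set $\mu_{2h}=2(2h)!\,y_h$ and $\mu_{2h-1}=0$ for $h\ge1$. There are unique $W_1,W_2,\ldots\in\mathcal R$ such that
\begin{equation}\label{defw}
w=z-\sum_{k\ge1}p_kz^k+\sum_{k\ge1}W_kz^{-k}\qquad\text{satisfies}\qquad[z^0]\,w^j=\mu_j\quad\text{for all }j\ge1.
\end{equation}
Indeed, fix a monomial $p^\alpha$. Its coefficient in $[z^0]w^{k+1}$ is $(k+1)[p^\alpha]W_k$ plus a polynomial in the $[p^\alpha]W_l$ with $l<k$ and in the coefficients of proper divisors of $p^\alpha$. So the equations can be solved recursively.

Modulo the $p_k$, the series $w$ reduces to some $w_0=z+\mathcal O(z^{-1})$. Hence $f(z)\mapsto f(w)$, defined by Taylor expansion around $w_0$, is an automorphism of $\mathcal L$. Moreover $\Res f(w)\,dw=\Res f(z)\,dz$, because $w^jdw$ is exact for $j\ne-1$ and $dw/w=dz/z+d\log(w/z)$. Let $\mathcal A$ be the ring of all $f(w)$ for which $f\in\mathcal L$ has no negative powers of $z$. It has the following properties.
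\begin{itemize}
\item[(a)] If $\omega\in\mathcal L\,dz$ and $\Res w^j\omega=0$ for all $j\ge0$, then $\omega\in d\mathcal A$.
\item[(b)] If $\Phi,\Psi\in\mathcal A$, then $\Res\Phi\,d\Psi=0$.
\item[(c)] An element of $\mathcal A$ that has only negative powers of $z$ is zero.
\end{itemize}
Properties (a) and (b) are clear in the coordinate $w$. For (c), suppose that $f\neq0$, and let $p^\alpha$ be a monomial of least degree whose coefficient $f_\alpha\in\mathbb Q[y][z]$ in $f$ is nonzero. Then $[p^\alpha]f(w)=f_\alpha(w_0)$ has the same leading term as $f_\alpha$.

\begin{lem}\label{potential}
There is a unique $F\in\mathcal R$ vanishing at $p=0$ such that $W_k=k\,\partial_kF$ for all $k$. The series $\Phi_k=z^k+k\sum_{l\ge1}(\partial_k\partial_lF)z^{-l}$ lie in $\mathcal A$ and satisfy
\begin{equation}\label{phi}
d\Phi_k=-k\,(\partial_kw)\,\frac{dz}z;\qquad w=\Phi_1-\sum_{k\ge1}p_k\Phi_k.
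\end{equation}
Moreover,
\begin{equation}\label{hirota}
G=-\log(1-U),\quad\text{where}\quad G=\sum_{k,l\ge1}(\partial_k\partial_lF)\,s^kt^l;\quad U=\sum_{k,l\ge1}(\partial_1\partial_{k+l-1}F)\,s^kt^l.
\end{equation}
\end{lem}

\begin{proof}
First define $\Phi_k=z^k+k\sum_ll^{-1}(\partial_kW_l)z^{-l}$, so that the first identity in \eqref{phi} holds. For $j\ge0$ we have $\Res w^jd\Phi_k=-\frac k{j+1}\partial_k\mu_{j+1}=0$. Thus $\Phi_k\in\mathcal A$ by (a). By (b),
\[
0=\Res\Phi_l\,d\Phi_k=l\,\partial_lW_k-k\,\partial_kW_l,
\]
which gives the existence of $F$. The second identity in \eqref{phi} follows from (c).

Now put $f_l=\partial_1\partial_lF$ and $t=z^{-1}$. Then
\[
1-s\Phi_1+\sum_{l\ge1}f_ls^{l+1}=1-sz+s\sum_{l\ge1}f_l(s^l-t^l)=(1-sz)(1-U).
\]
Each coefficient in $s$ of the logarithm of the left side is a polynomial in $\Phi_1$ over $\mathcal R$. Hence $z^k-k[s^k]\log(1-U)$ lies in $\mathcal A$, and by (c) it equals $\Phi_k$. This is \eqref{hirota}.
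\end{proof}

For a tuple $m$ of $n\ge1$ nonnegative integers, define $u(m;y)\in\mathbb Q[y]$ by
\[
2(N-1)!\,u(m;y)=\partial_{m_1+1}\cdots\partial_{m_n+1}F\,\big|_{p=0}.
\]

\begin{prop}\label{identify}
The polynomial $u(m;y)$ vanishes if $|m|$ is odd. If $m$ has genus $g$, it is homogeneous of weight $g$, where $y_h$ has weight $h$. Furthermore, $u(m,0;y)=u(m;y)$. The value of $u(m;y)$ at $y_h=\eta_h$ is $u(m)$. If all $m_i$ are even, its value at $y_h=-\zeta(2h)$ is $u^\Delta(m)$.
\end{prop}

\begin{proof}
Give $z$, $y_h$, and $p_k$ the degrees $1$, $2h$, and $1-k$. By uniqueness in \eqref{defw}, $w$ is homogeneous of degree $1$. So $F$ has degree $2$ and $u(m;y)$ has degree $|m|+2$, which proves the first two claims. The coefficient of $z^{-l}$ in the second identity of \eqref{phi} gives $\partial_1\partial_lF=\big(l+\sum_kkp_k\partial_k\big)\partial_lF$, which is the third.

Given this, \eqref{hirota} says that $u(m;y)$ satisfies \eqref{recursion}. At $p=0$, equation \eqref{defw} says that it satisfies \eqref{minimalrec} with $y_g$ in place of $\eta_g$. The last two claims follow from Propositions \ref{known} and \ref{knownspin}, with homogeneity accounting for the factor $2^g$ in $u^\Delta$.
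\end{proof}

\subsection{The Partial Derivatives}

Define $b_r(\lambda;y)$ by \eqref{defb} with $u(\,\cdot\,;y)$ in place of $u$. For $m$ of genus $g$ and $r,j\ge0$ with $r+j\le2g-2$, set
\begin{equation}\label{Trj}
T_{r,j}(m;y)=\frac{(-1)^j}{j!}\sum_{\substack{r_1+\cdots+r_j=r\\r_i\ge1\text{ odd}}}\ \sum_{I_0\sqcup\cdots\sqcup I_j=[n]}\frac{\big(2g-3-r+|I_0|\big)!}{(N-1)!}\prod_{i=1}^jb_{r_i}(m_{I_i};y).
\end{equation}
Thus $T_{0,0}=1$, and any other $T_{r,j}$ vanishes unless $1\le j\le r$ and $r+j$ is even. For $r<g$ put $T_r(m;y)=\sum_{j\le r}T_{r,j}(m;y)$, and form $\mathcal T(m;y)$ from these as in Definition \ref{defT}.

Suppose that $m$ is a partition. Given partitions $\lambda^{(1)},\ldots,\lambda^{(j)}$ with union $\lambda$, the number of decompositions in which each $m_{I_i}$ equals $\lambda^{(i)}$ is
\[
\prod_a\big(M_a(m)\big)_{M_a(\lambda)}\Big/\prod_{i,a}M_a\big(\lambda^{(i)}\big)!.
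\]
For each of them, $2g-3-r+|I_0|=N-1-r-\ell(\lambda)$. Hence $T_r(m;y)$ equals $T_r(m)$ at $y_h=\eta_h$. Likewise, if $m$ has even parts, $\mathcal T(m;y)$ equals $\mathcal T^\Delta(m)$ at $y_h=-\zeta(2h)$.

\begin{prop}\label{derivative}
If $m$ has genus $g$ and $1\le h\le g$, then
\[
\frac{\partial u(m;y)}{\partial y_h}=\sum_{r+j=2(g-h)}T_{r,j}(m;y).
\]
\end{prop}

\begin{proof}
Let $\delta=\partial/\partial y_h$ and $\omega=(\delta w)\,dz/z$. For $j\ge0$, equation \eqref{defw} gives $\Res w^j\omega=\delta\mu_{j+1}/(j+1)$. This is $2(2h-1)!$ if $j=2h-1$ and zero otherwise. By (a), the form $\omega-2(2h-1)!\,w^{-2h}dw$ lies in $d\mathcal A$. Using (b), integration by parts, and \eqref{phi}, we obtain
\begin{align*}
k\,\partial_k\delta F=\delta W_k=\Res\Phi_k\,\omega&=2(2h-1)!\Res\Phi_kw^{-2h}dw\\
&=2(2h-2)!\Res w^{1-2h}d\Phi_k=-2k(2h-2)!\,[z^0]\,w^{1-2h}\partial_kw.
\end{align*}
Write $w=z(1-P+Q)$, where $P=\sum_kp_kz^{k-1}$ and $Q=\sum_kW_kz^{-k-1}$. The binomial series turns the last identity into
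\[
\partial_k\delta F=2\,\partial_k\,[z^{2h-2}]\sum_{\substack{i,j\ge0\\i+j\ge1}}(2h-3+i+j)!\,\frac{P^i}{i!}\,\frac{(-Q)^j}{j!}.
\]

Now take $k=m_1+1$, apply $\partial_{m_2+1}\cdots\partial_{m_n+1}$, and set $p=0$. By the Leibniz rule, the $n$ derivatives are distributed into a set $I_0$ acting on $P^i/i!$ and sets $I_1,\ldots,I_j$ acting on the factors $Q$. The first set contributes $z^{|m_{I_0}|}$ if $i=|I_0|$, and zero otherwise. Since $W_l=l\,\partial_lF$, a set $I$ acting on $Q$ contributes
\[
\sum_{l\ge1}2l\,\big(N(m_I,l-1)-1\big)!\;u(m_I,l-1;y)\,z^{-l-1}=\sum_{r\text{ odd}}b_r(m_I;y)\,z^{|m_I|-r-1},
\]
where we set $r=l+|m_I|$. So a term indexed by $r_1,\ldots,r_j$ with sum $r$ carries the power $z^{2g-2-r-j}$. It is selected exactly when $r+j=2(g-h)$, and then $2h-3+i+j=2g-3-r+|I_0|$. Dividing by $2(N-1)!$ gives the proposition.
\end{proof}

\begin{rem}
Euler's identity now gives an exact counterpart of \eqref{beyond}, which computes $u(m)$ from volumes of smaller genus:
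\[
g\,u(m)=\sum_{h=1}^gh\,\eta_h\sum_{r+j=2(g-h)}T_{r,j}(m;\eta).
\]
\end{rem}

\subsection{The Minimal and Principal Strata}\label{Extreme}

For $q\in\{1,2\}$, set $\gamma_r=\prod_{i=0}^{r-1}(1+qi)$. Let $u_g=u_g^{(q)}$ denote $u(2g-2)$ if $q=1$ and $u(1^{2g-2})$ if $q=2$, with $u_1=\frac{\pi^2}{12}$ in both cases. The case $q=2$ of the next lemma is a variant of the generating function for principal strata in \cite[Section 19]{CMZ}.

\begin{lem}
For $q\in\{1,2\}$ and $g\ge1$,
\begin{equation}\label{extremerec}
\eta_g=\sum_{j=1}^g\frac{2^{j-1}}{j!\,\gamma_{2g-j}}\sum_{h\in\mathcal C_g(j)}\prod_{i=1}^j\gamma_{2h_i-1}u_{h_i}.
\end{equation}
\end{lem}

\begin{proof}
For $q=1$, expand the power in \eqref{minimalrec}. For $q=2$, set $y_h=\eta_h$, $p_2=t/2$, and $p_k=0$ for $k\ne2$. Let
\[
X=1+2t^2\,\partial_1^2F=1+4\sum_{h\ge1}\gamma_{2h-1}u_ht^{2h}.
\]
By (c), we have $\Phi_2=\Phi_1^2-2\partial_1^2F$. So \eqref{phi} gives $(1-t\Phi_1)^2=X-2tw$. Take square roots, and then constant terms in $z$. Since $[z^0]\Phi_1=0$, equation \eqref{defw} yields
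\[
X^{-1/2}=[z^0]\,(1-2sw)^{1/2}=1-2\sum_{h\ge1}\gamma_{2h-1}\eta_hs^{2h},\qquad\text{where }s=t/X.
\]
By Lagrange inversion, $[s^{2g}]X^{-1/2}=-\frac1{4g-1}[t^{2g}]X^{2g-1/2}$. Therefore $2\gamma_{2g}\eta_g=[t^{2g}]X^{2g-1/2}$. This is \eqref{extremerec}, because $\binom{2g-1/2}j=2^{-j}\gamma_{2g}/(j!\,\gamma_{2g-j})$.
\end{proof}

\section{Estimating \texorpdfstring{$u(m;y)$}{u(m;y)}}\label{Estimating}

\subsection{Comparison With the Minimal Stratum}

We write $f\preceq f'$ if $f'-f$ has nonnegative coefficients.

\begin{lem}\label{majorant}
Let $u^*(m;y)=-u(m;-y)$. For every tuple $m$ of genus $g$,
\begin{equation}\label{majorantineq}
0\preceq u^*(m;y)\preceq u^*(2g-2;y)=\sum_{d=1}^g\frac{(4g-2)^{d-1}}{d!\,(2g-1)!}\sum_{h\in\mathcal C_g(d)}\prod_{i=1}^d(2h_i-1)!\,y_{h_i}.
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{derivative}, each partial derivative of $u^*(m;y)$ is a sum of terms $T_{r,j}(m;-y)$. By \eqref{Trj}, these are nonnegative combinations of products of polynomials $u^*$ of smaller genus. As $u^*$ has no constant term, the first inequality follows by induction on $g$.

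Let $G^*$ and $U^*$ be the series $-G$ and $-U$ evaluated at $-y$. Then $1+U^*=\exp G^*$ by \eqref{hirota}, and we have just shown that $0\preceq G^*$. Hence $G^*\preceq U^*$, which means that $u^*(m_1,m_2,m_3,\ldots;y)\preceq u^*(m_1+m_2,0,m_3,\ldots;y)$. Deleting the entry $0$ and repeating gives the second inequality.

Finally, let $\mathcal F(t)=1+\sum_h2(2h-1)!\,u(2h-2;y)t^{2h}$, so that $[t^k]\mathcal F^k=\mu_k$, and put $s=t/\mathcal F(t)$. Lagrange inversion gives $\log\mathcal F=\sum_k\mu_ks^k/k$. Thus $t=s\exp\big(\sum_k\mu_ks^k/k\big)$, and a second inversion gives
\[
[t^{2g}]\mathcal F=[t^{2g-1}]s^{-1}=-\frac1{2g-1}[s^{2g}]\exp\Bigg(-(4g-2)\sum_{h\ge1}(2h-1)!\,y_hs^{2h}\Bigg).
\]
Expanding the exponential proves the equality in \eqref{majorantineq}.
\end{proof}

\begin{lem}\label{small}
Suppose that $|y_h|\le2$ for all $h$, and let $m$ have genus $g$. Then $u(m;y)=y_g+\mathcal O(g^{-1})$. Moreover, the monomials $y_{h_1}\cdots y_{h_d}$ with $d\ge3$ and all $h_i\le\frac g2$ contribute $\mathcal O\big(g^{-1}\binom{2g}g^{-1}\big)$ to $u(m;y)$.
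\end{lem}

\begin{proof}
The coefficient of $y_g$ is $T_{0,0}=1$. By \eqref{majorantineq} and \eqref{convj},
\[
\big|u(m;y)-y_g\big|\le\sum_{d=2}^g\frac{2^d4^{d-1}(4g-2)^{d-1}}{d!\,(2g-1)_{2d-2}}\le\sum_{d\ge2}\frac{C^d}{d!\,g^{d-1}}\le\frac Cg.
\]
Here we used that $(x)_k\ge(x!)^{k/x}\ge(x/e)^k$ for integers $0\le k\le x$.

For the second claim, put $s_i=2h_i-1$. These numbers lie in $[1,g-1]$ and have sum $2g-d$. Since $d\ge3$, one of them is at most $\frac{2g}3$. In the notation of Lemma \ref{as}, we have $\prod_is_i!=\Lambda^{2g-d}\prod_ia_{s_i}$. That lemma and \eqref{majorantineq} bound the contribution by
\[
\frac{\Lambda^{2g}}{(4g-2)(2g-1)!}\sum_{d\ge3}\frac{2^d}{d!}\Big(\frac{4g-2}\Lambda\Big)^d\,\frac{d\,C^d}g.
\]
The prefactor is at most $\binom{2g}g^{-1}$ because $\Lambda^{2g}=(g!)^2$, and the sum is $\mathcal O(g^{-1})$ because $(4g-2)/\Lambda\le4e$.
\end{proof}

\subsection{Estimating \texorpdfstring{$T_{r,j}$}{T(r,j)}}

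\begin{lem}\label{Tbound}
Suppose that $|y_h|\le2$ for all $h$. If $m$ has genus $g$ and $1\le j\le r<g$, then
\[
\big|T_{r,j}(m;y)\big|\le\frac{C^j}{j!}\,\frac{(r-j+1)!}{r!}\binom{2g}r^{-1}.
\]
\end{lem}

\begin{proof}
Lemma \ref{small} gives $|b_{r_i}(m_{I_i};y)|\le Cr_i\,(r_i-1+|I_i|)!$. Insert this into \eqref{Trj} and apply \eqref{vandermonde} with $r_0=2g-2-r$. The factor $(N-1)!$ cancels, and with it all dependence on $n$. Together with \eqref{convj}, this yields
\[
\big|T_{r,j}(m;y)\big|\le\frac{C^j}{j!}\,\frac{(2g-3-r)!}{(2g-3)!}\sum_{\substack{r_1+\cdots+r_j=r\\r_i\text{ odd}}}\prod_{i=1}^jr_i!\le\frac{(4C)^j}{j!}\,\frac{(r-j+1)!}{r!}\binom{2g-3}r^{-1}.
\]
It remains to note that $\binom{2g}r\big/\binom{2g-3}r=(2g)_3/(2g-r)_3\le(2g)_3/(g+1)_3\le8$.
\end{proof}

\section{Proofs of Theorems \ref{expansion} and \ref{spin}}\label{ProofExp}

Both theorems follow from one estimate.

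\begin{prop}\label{general}
Let $\theta\in\{1,-1\}$, and suppose that $|y_h|\le2$ and $|y_h-\theta+4^{-h}|\le4\cdot9^{-h}$ for all $h$. Then, for every $m$ of genus $g\ge2$,
\[
u(m;y)=\theta\,\mathcal T(m;y)-4^{-g}+\mathcal O\big(g^{-1/2}4^{-g}\big).
\]
\end{prop}

\begin{proof}
Abbreviate $T_{r,j}=T_{r,j}(m;y)$ and $\varepsilon=g^{-1}\binom{2g}g^{-1}$. The ratio of $\varepsilon$ to $g^{-1/2}4^{-g}$ is bounded above and below by positive constants.

A monomial of weight $g$ has at most one factor $y_h$ with $h>\frac g2$, counted with multiplicity. So the monomials of $u(m;y)$ that have such a factor sum to $\sum_{h>g/2}y_h\,\partial u/\partial y_h$. Apart from $y_{g/2}^2$, every other monomial has at least three factors. Proposition \ref{derivative} and Lemma \ref{small} therefore give
\begin{equation}\label{split}
u(m;y)=\sum_{\substack{r+j<g\\r+j\text{ even}}}y_{g-(r+j)/2}\,T_{r,j}+\alpha\,y_{g/2}^2+\mathcal O(\varepsilon),
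\end{equation}
where $\alpha$ is the coefficient of $y_{g/2}^2$, and that term is absent if $g$ is odd.

Suppose that $g$ is even. Then $2\alpha$ is the coefficient of the monomial $y_{g/2}$ in $\partial u/\partial y_{g/2}=\sum_{r+j=g}T_{r,j}$. Every monomial of $T_{r,j}$ has at least $j$ factors, so only $T_{g-1,1}$ contributes. By \eqref{Trj}, $T_{g-1,1}$ is a linear combination of polynomials $u(\,\cdot\,;y)$ of genus $\frac g2$ with nonpositive coefficients, and the sum of these coefficients must be $2\alpha$. Applying Lemma \ref{Tbound} at the point whose only nonzero coordinate is $y_{g/2}=1$, we get $|\alpha|\le Cg\varepsilon$. Lemma \ref{small} then gives $T_{g-1,1}=2\alpha y_{g/2}+\mathcal O(\varepsilon)$. Since $y_{g/2}=\theta+\mathcal O(g^{-1})$, it follows that
\begin{equation}\label{middle}
\alpha\,y_{g/2}^2=\frac\theta2\,T_{g-1,1}+\mathcal O(\varepsilon).
\end{equation}
If $g$ is odd, then $T_{g-1,1}=0$ and \eqref{middle} holds with left side zero.

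Next we replace the coefficients in the sum in \eqref{split} by $\theta$. The term $r=j=0$ is $y_g=\theta-4^{-g}+\mathcal O(\varepsilon)$. For the other terms, $|y_{g-(r+j)/2}-\theta|\le5\cdot4^{-g}2^{r+j}$. By Lemma \ref{Tbound}, the inequality $\binom{2g}r\ge2^r\binom gr$, and \eqref{conv2}, the resulting error is at most
\[
C\,4^{-g}\sum_{r=1}^{g-1}2^r\binom{2g}r^{-1}\le C\,4^{-g}\sum_{r=1}^{g-1}\binom gr^{-1}\le\frac C{4^gg}.
\]
We have shown that
\[
u(m;y)=\theta\Bigg(\sum_{r+j<g}T_{r,j}+\frac12T_{g-1,1}\Bigg)-4^{-g}+\mathcal O(\varepsilon).
\]

The expression in parentheses differs from $\mathcal T(m;y)$ only by terms $T_{r,j}$ with $2\le j\le r<g\le r+j$, each with weight $1$ or $\frac12$. For these terms $r\ge\frac g2$, so
\[
\frac{(r-j+1)!}{r!}\le\frac2g;\qquad\binom{2g}g\binom{2g}r^{-1}=\prod_{i=r}^{g-1}\frac{2g-i}{i+1}\le3^{g-r}\le3^j.
\]
There are at most $j$ values of $r$ for each $j$. By Lemma \ref{Tbound}, the difference is at most $2\varepsilon\sum_jj(3C)^j/j!=\mathcal O(\varepsilon)$.
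\end{proof}

\begin{proof}[Proofs of Theorems \ref{expansion} and \ref{spin}]
By \eqref{zeta}, Proposition \ref{general} applies to $y_h=\eta_h$ with $\theta=1$, and to $y_h=-\zeta(2h)$ with $\theta=-1$. In view of Proposition \ref{identify}, these two cases are \eqref{beyond} and Theorem \ref{spin}. The bound on $T_r$ follows by summing Lemma \ref{Tbound} over $j$.

Since $4^{-g}\le\binom{2g}g^{-1}$, the left side of \eqref{gevrey} is therefore at most $C\sum_{r=R}^g\binom{2g}r^{-1}$. For $R\le r\le g$,
\[
\binom{2g}r^{-1}=\frac{r!}{g^r}\prod_{i=0}^{r-1}\frac g{2g-i}\le\frac{R!}{g^R}\Big(\frac23\Big)^{r/2},
\]
because the factors with $i<\frac r2$ are at most $\frac23$ and the others are at most $1$. Summing over $r$ proves \eqref{gevrey}.
\end{proof}

\begin{rem}\label{sharp}
For $m=(2g-2)$, $y=\eta$, and odd $r<g$, we have $T_{r,1}=-2u(r-1)\binom{2g-2}r^{-1}$. The terms with $j\ge2$ sum to $\mathcal O\big(r^{-1}\binom{2g}r^{-1}\big)$ by Lemma \ref{Tbound}. Hence $|T_r(m)|\ge\binom{2g}r^{-1}$ once $r$ exceeds an absolute constant.
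\end{rem}

\section{Proof of Theorem \ref{explicit}}\label{ProofExplicit}

Throughout this section, $c=\frac{\pi^2}6=2u(0)$. We first treat the minimal and principal strata. We then reach every other stratum from the principal one by merging zeros.

\subsection{The Case of the Minimal and Principal Strata}

We use the notation of Section \ref{Extreme}. The term $j=1$ of \eqref{extremerec} is $u_g$. So $u_g\le\eta_g<1$, and \eqref{extremerec} computes the $u_g$ recursively. In particular,
\[
u(2)=\frac{\pi^4}{160};\qquad u(1,1)=\frac{\pi^4}{135};\qquad u(6)=\frac{87983\,\pi^8}{1119744000}.
\]
The table lists the values we need, each correct to within one unit in its last digit.
\[
\begin{array}{c|ccc|ccc}
 & \multicolumn{3}{c|}{q=1} & \multicolumn{3}{c}{q=2}\\
g&u_g&c/(1-u_g)&N&u_g&c/(1-u_g)&N\\\hline
2&0.6088&4.2&3&0.7215&5.91&4\\
3&0.6734&5.0&5&0.7913&7.88&8\\
4&0.7456&6.5&7&0.8497&10.9&12\\
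5&0.8009&8.3&9&0.8881&14.7&16\\
6&0.8397&10.3&11&0.9125&18.8&20\\
7&0.8667&12.3&13&0.9285&23.0&24
\end{array}
\]

\begin{lem}\label{Lg}
For $g\ge4$, let
\[
L_g=\sum_{h=2}^{g-2}\frac{(2h-1)!\,(2g-2h-1)!}{3!\,(2g-5)!}\,u_h^{(2)}u_{g-h}^{(2)}.
\]
Then $L_4<0.521$, $L_5<1.15$, $L_6<1.53$, and $L_g<1.85$ for all $g\ge4$.
\end{lem}

\begin{proof}
The table gives the first three bounds, as well as $L_7<1.66$. The product of factorials decreases as $h$ approaches $\frac g2$. So, for $g\ge8$,
\[
L_g\le2u_2^{(2)}+\frac{40\,u_3^{(2)}}{(2g-5)_2}+\frac{840(g-7)}{(2g-5)_4}.
\]
The right side decreases over the integers $g\ge8$ and is less than $1.84$ at $g=8$.
\end{proof}

\begin{prop}\label{extremebound}
If $q=1$ and $g\ge4$, or if $q=2$ and $g\ge3$, then
\[
\frac cN<1-u_g<\frac c{N-2},\qquad\text{where }N=2+q(2g-3).
\]
\end{prop}

\begin{proof}
The table covers $g\le7$. Let $g\ge8$, and assume the result in smaller genus. Put $D=N-1=\gamma_{2g-2}/\gamma_{2g-3}$, so that $D\ge14$ if $q=1$ and $D\ge27$ if $q=2$. Let $\beta_h=\gamma_{2h-1}u_h$ and $\sigma_j(k)=\sum_{h\in\mathcal C_k(j)}\prod_i\beta_{h_i}$. Then \eqref{extremerec} reads
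\begin{equation}\label{Sj}
1-u_g=1-\eta_g+\sum_{j=2}^gS_j,\qquad\text{where }S_j=\frac{2^{j-1}\sigma_j(g)}{j!\,\gamma_{2g-j}}.
\end{equation}

We begin with the upper bound. For $2\le h\le k-2$, the quotients $\gamma_{2h-1}\gamma_{2k-2h-1}/(\gamma_3\gamma_{2k-5})$ and $\gamma_3\gamma_{2k-5}/\gamma_{2k-3}$ are products of factors $\frac{1+qi}{1+qi'}$ with $i\le i'$. So they are largest when $q=1$. Using \eqref{extremes}, we obtain for $k\ge4$ that
\begin{equation}\label{sigma2}
\sigma_2(k)\le c\beta_{k-1}+L_k\gamma_3\gamma_{2k-5}\le\bigg(c+\frac{6L_k}{(2k-3)_2\,u_{k-1}}\bigg)\beta_{k-1}.
\end{equation}
For $4\le k\le g$, the last factor in parentheses is below $1.88$. This follows from Lemma \ref{Lg}, using the table for $k=4,5$ and the bound $u_{k-1}>0.8$ for $6\le k\le g$. Also $\sigma_2(k)\le c\beta_{k-1}$ for $k=2,3$. Induction on $j$ now gives $\sigma_j(k)\le1.88^{j-1}\beta_{k-j+1}$ for $j\le k\le g$, and so
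\[
S_j\le\frac{3.76^{j-1}}{j!}\,\frac{\gamma_{2g-2j+1}}{\gamma_{2g-j}}\,u_{g-j+1}.
\]
The quotient $\gamma_{2g-j}/\gamma_{2g-2j+1}$ equals $\Pi=(D-2q)(D-3q)(D-4q)$ when $j=4$. When $5\le j\le g$, it is at least $\prod_{i=g-4}^{g-1}(1+qi)$, which is at least $\Pi$ because $g\ge8$. Moreover, $\sum_{j\ge4}3.76^{j-1}/j!<6$. Using the first inequality of \eqref{sigma2} for $S_2$, we conclude that
\[
S_2\le\frac{c\,u_{g-1}}D+\frac{1.85\,\gamma_3}{D(D-q)(D-2q)};\qquad S_3\le\frac{2.36\,u_{g-2}}{(D-q)(D-2q)};\qquad\sum_{j\ge4}S_j\le\frac6\Pi.
\]

Let $D'=D+1-2q$. By the inductive hypothesis, $u_{g-1}<1-c/D'$ and $u_{g-2}<1-c/D$. Insert these bounds and \eqref{zeta} into \eqref{Sj}, subtract $c/D$, and multiply by $DD'$. We find that $1-u_g<c/(D-1)$ holds provided that
\[
\frac{D'\big(1.85\,\gamma_3+2.36(D-c)\big)}{(D-q)(D-2q)}+\frac{6DD'}\Pi+\frac{DD'}{4^g}<c^2+\frac{cD'}{D-1}.
\]
Each term on the left decreases with $g$, and the right side does not decrease. At $g=8$, the left side is less than $4.19$ and the right side exceeds $4.22$, for both values of $q$. This proves the upper bound.

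For the lower bound, keep in \eqref{Sj} only the rearrangements of the compositions $(1,g-1)$, $(2,g-2)$, and $(1,1,g-2)$. This gives
\[
1-u_g>\frac{c\,u_{g-1}}D+\frac{c^2(D+K)\,u_{g-2}}{2D(D-q)(D-2q)},
\]
where $K=4\gamma_3u_2/c^2$ equals $\frac{27}5$ for $q=1$ and $16$ for $q=2$. By the inductive hypothesis, $u_{g-1}>1-c/(D-1-2q)$. So $1-u_g>c/(D+1)$ holds provided that
\begin{equation}\label{lowerneed}
1-\frac{2q+2}{D+1}+\frac{cZ}2\ge c,\qquad\text{where }Z=\frac{(D+K)\,u_{g-2}\,(D-1-2q)}{(D-q)(D-2q)}.
\end{equation}
We verify this using $u_{g-2}>1-c/(D-1-4q)$. If $q=1$, then $(D+K)u_{g-2}>D+1.85$, and so
\[
Z>1+\frac{1.85D-7.55}{(D-1)(D-2)}\ge1+\frac{1.7}{D+1}.
\]
The left side of \eqref{lowerneed} is then at least $1+\frac c2-\frac{4-0.85c}{15}>1.648>c$. If $q=2$, then $(D+K)u_{g-2}>D+12$, and so
\[
Z>1+\frac{13D-68}{(D-2)(D-4)}\ge1+\frac8{D+1}.
\]
The left side of \eqref{lowerneed} is then at least $1+\frac c2>c$.
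\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
By \eqref{extremes}, it suffices to prove the lower bound in \eqref{optimalineq} for $q=1$ and the upper bound for $q=2$.

Let $q=1$. The table shows that the maximum of $g(1-u_g)$ over $2\le g\le7$ is $4(1-u(6))=C_*$. For $g\ge8$, Proposition \ref{extremebound} gives $g(1-u_g)<\frac{cg}{2g-3}\le\frac{8c}{13}<1.013<C_*$.

Let $q=2$. For $g\ge3$, Proposition \ref{extremebound} gives $\frac{cg}{4g-4}<g(1-u_g)<\frac{cg}{4g-6}$. Hence $g(1-u_g)$ exceeds $\frac c4=\frac{\pi^2}{24}$ and tends to it. The case $g=2$ is in the table.

Finally, $N$ increases by $2q\ge2$ when $g$ increases by one. So Proposition \ref{extremebound} gives $u_g<u_{g+1}$ for $g\ge4$, and the table gives it for $g=2,3$.
\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem \ref{explicit}]
The table covers $g=2$, so let $g\ge3$. Proposition \ref{extremebound} implies \eqref{twosided} for the principal stratum. Every other partition of $2g-2$ has the form $m^+=(m_2+1,m_3,\ldots,m_n)$ for some $m=(1,m_2,\ldots,m_n)$ with positive entries. It therefore suffices to show that \eqref{twosided} for $m$ implies \eqref{twosided} for $m^+$. With $N=N(m)=N(m^+)+1$, this will follow from
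\begin{equation}\label{increment}
\frac c{(N+1)(N+2)}\le u(m)-u(m^+)\le\frac c{(N-2)(N-3)}.
\end{equation}

Since $m_1=1$, only the terms $j=1,2$ occur in \eqref{recursion}. Thus
\[
u(m)-u(m^+)=\sum_{I\sqcup J=\{3,\ldots,n\}}\ \sum_{\substack{k,l\ge0\\k+l=m_2-1}}\frac{N(k,m_I)!\;N(l,m_J)!}{(N-1)!}\,u(k,m_I)\,u(l,m_J).
\]
The genera of the two factors sum to $g$. A factor has genus one only if it is $u(0)$. Hence
\begin{equation}\label{mainplusE}
u(m)-u(m^+)=\frac{c\,u(m^-)}{(N-1)(N-2)}+E,
\end{equation}
where $m^-=(m_2-1,m_3,\ldots,m_n)$ has genus $g-1$, and $E\ge0$ collects the terms in which both genera are at least two.

By Corollary \ref{optimal},
\[
1-u(m^-)\le\frac{1.02}{g-1}\le\frac{6(4g-4)}{(4g-3)(4g-2)}\le\frac{6N}{(N+1)(N+2)}=1-\frac{(N-1)(N-2)}{(N+1)(N+2)},
\]
where we used $g\ge3$ and $2g\le N\le4g-4$. Together with \eqref{mainplusE}, this proves the left inequality in \eqref{increment}.

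The right inequality in \eqref{increment} is equivalent to
\begin{equation}\label{Eneed}
E\le\frac c{(N-1)(N-2)}\bigg(\frac2{N-3}+1-u(m^-)\bigg).
\end{equation}
This holds for $g=3$, since then $E=0$. Let $g\ge4$. By \eqref{extremes} and Proposition \ref{extremebound}, we have $1-u(m^-)>\frac c{4g-8}$. A term of $E$ is determined by $I$ and the genus $h$ of $(k,m_I)$, and $N(k,m_I)=2h-1+|I|$. So \eqref{extremes} gives
\begin{equation}\label{Esum}
E\le\sum_{h=2}^{g-2}u_h^{(2)}u_{g-h}^{(2)}\sum_{I\sqcup J}\frac{\big(2h-1+|I|\big)!\,\big(2g-2h-1+|J|\big)!}{(N-1)!},
\end{equation}
where the inner sum is over the decompositions that occur for the given $h$.

Suppose first that $m$ is not principal, so that $N\le4g-5$. Extending the inner sum to all decompositions and applying \eqref{vandermonde}, we bound it by $(2h-1)!\,(2g-2h-1)!/(2g-1)!$. Therefore $E\le6L_g/(2g-1)_4$. The right side of \eqref{Eneed} is at least $c(2+c)/(4g-6)_3$. So it suffices that
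\[
L_g\le\frac{c(2+c)}{24}\cdot\frac{(2g-1)(2g-2)}{4g-7}.
\]
The right side increases for $g\ge4$ and exceeds $1.16$, $1.38$, $1.61$, and $1.85$ at $g=4,5,6,7$, respectively. The inequality thus follows from Lemma \ref{Lg}.

Suppose finally that $m$ is principal, so that $N=4g-4$. Then $k=l=0$, and only sets with $|I|=2h-2$ occur in \eqref{Esum}. By Vandermonde's identity, the inner sum is
\[
\frac1{4g-5}\binom{2g-4}{2h-2}\binom{4g-6}{4h-3}^{-1}\le\frac1{4g-5}\binom{2g-2}{2h-1}^{-1}=\frac{2g-1}{4g-5}\cdot\frac{(2h-1)!\,(2g-2h-1)!}{(2g-1)!}.
\]
So the previous upper bound for $E$ is multiplied by $\frac{2g-1}{4g-5}\le\frac7{11}$. The right side of \eqref{Eneed} is at least $c(2+c)/(4g-5)_3$, which is the previous lower bound multiplied by $\frac{4g-8}{4g-5}\ge\frac8{11}$. Hence \eqref{Eneed} holds in this case as well, which completes the proof.
\end{proof}

\end{document}
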